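\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{deff}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{A short computation of the area and volume of Meissner polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bogosel's formula for the surface area of a Meissner polyhedron is given a short proof. The normals at the smooth boundary points fill half of the unit sphere. The normal map preserves area on the spherical parts of the boundary and increases the area of each spindle by a product of two lengths. The formula follows without the Gauss--Bonnet theorem or spherical trigonometry.
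\end{abstract}

\section{Introduction}

A convex body has constant width if the slabs which enclose it tightly have the same thickness in all directions. This thickness is equal to one throughout the paper. Among planar shapes of constant width, the Reuleaux triangle has the least area. In space, Bonnesen and Fenchel \cite{BF} conjectured that the least volume belongs to the two \textbf{Meissner tetrahedra}, obtained by rounding three edges of a Reuleaux tetrahedron. See \cite{KW} for the history of this question and \cite{MMO} for the general theory.

Montejano and Rold\'an-Pensado \cite{MR} extended the rounding procedure to Reuleaux polyhedra. The resulting Meissner polyhedra are dense among three dimensional bodies of constant width \cite{Hdensity}, which makes their volume a quantity of interest. Hynd \cite{Hper} computed it from the coordinates of the vertices, applying the Gauss--Bonnet theorem to each face. Bogosel \cite[Theorem 3.6]{Bogosel} found a much simpler expression for the surface area, and hence for the volume: the area is $2\pi$ minus one explicit term for each pair of dual edges. His result is the starting point of the recent volume formula for Reuleaux polyhedra in \cite{Hvol}.

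The proof in \cite{Bogosel} cuts the boundary into geodesic polygons, wedges and spindles, and then proceeds as follows:
\begin{itemize}[noitemsep,topsep=0pt]
\item the normals to the polygons, together with their antipodes, are shown to leave out a family of spherical rectangles;
\item the areas of the rectangles and of the wedges are found from the spherical law of cosines and the Gauss--Bonnet theorem, and those of the spindles by integration;
\item the results are added, and most terms cancel, thanks in part to an identity between inverse trigonometric functions.
\end{itemize}

The aim of this note is to reach the formula without producing the terms which cancel. The use of the normal map and of antipodal symmetry is Bogosel's idea. The difference is that we apply it to the whole smooth part of the boundary at once, and compare each piece with its image instead of measuring it. Section \ref{sec:meissner} recalls the definitions and lists the known results which are used. Section \ref{sec:area} contains the proof, and the formula is stated in Theorem \ref{thm:area}.

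\section{Meissner polyhedra}
\label{sec:meissner}

We write $B(x)$ for the closed unit ball centered at $x$, and $B(Z)=\bigcap_{z\in Z}B(z)$ for $Z\subset\mathbb R^3$. The area of a piece of surface $S$ is denoted by $|S|$.

A set $X\subset\mathbb R^3$ of diameter one with $m\geq4$ points is \emph{extremal} if it contains $2m-2$ pairs at distance one. The \emph{edges} of the Reuleaux polyhedron $B(X)$ are the connected components of the sets $(\partial B(a)\cap\partial B(b)\cap B(X))\setminus X$, where $a,b\in X$ are distinct. Their structure was determined by Kupitz, Martini and Perles \cite{KMP}; see also \cite[Section 3]{Hdensity}.
\begin{itemize}[noitemsep,topsep=0pt]
\item Every point of $X$ is at distance one from at least two points of $X$.
\item The edges are pairwise disjoint open circular arcs, each with two distinct endpoints in $X$.
\item The edges form $m-1$ \emph{dual pairs} $(e_i,e_i')$. If $(e,e')$ is such a pair, with $x,y$ the endpoints of $e$ and $x',y'$ those of $e'$, then $e\subset\partial B(x')\cap\partial B(y')$ and $e'\subset\partial B(x)\cap\partial B(y)$.
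\end{itemize}
For an edge $e$ with endpoints $x,y$, let $\ell(e)$ be its length, and define its spherical length $\theta(e)\in(0,\pi/3]$ by $2\sin\frac{\theta(e)}2=|x-y|$.

\begin{deff}\textbf{(Meissner polyhedra)}
Choose one edge $e_i$ in each dual pair and set
\begin{equation}\label{eq:M}
Y=X\cup e_1\cup\dots\cup e_{m-1},\qquad M=B(Y).
\end{equation}
The body $M$ is called a Meissner polyhedron.
\end{deff}

The only result about $M$ that we quote is that it has constant width one \cite{MR}, \cite[Section 4]{Hdensity}. The set $Y$ is compact, and we have the following standard consequences.
\begin{enumerate}[label=(P\arabic*),itemsep=2pt,topsep=3pt]
\item \emph{$M$ has diameter one, and each unit vector $u$ has exactly one representation $u=p-q$ with $p,q\in M$.} Indeed, constant width one means that $M-M$ is the unit ball. If also $u=p'-q'$, then $2\geq|p-q'|^2+|p'-q|^2=2+2|p-p'|^2$, so $p=p'$.
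\item \emph{$Y\subset M$.} A point outside $M$ lies beyond some supporting plane. It is then at distance greater than one from the point where the parallel supporting plane touches $M$, so it cannot belong to $Y$.
\item \emph{A point at distance less than one from all points of $Y$ is interior to $M$.} This holds because $Y$ is compact.
\end{enumerate}
Two points of $M$ at distance one are called \emph{opposite}. Since $M$ has diameter one, opposite points lie on $\partial M$.

\section{Surface areas of Meissner polyhedra}
\label{sec:area}

\subsection{Opposite points}

The first lemma is the familiar fact that a cap smaller than a hemisphere is strictly convex.

\begin{lemma}\label{lem:arc}
Let $a,b\in\partial B(c)$ with $0<|a-b|\leq1$, and let $z\neq a,b$ lie on the shortest geodesic joining them on $\partial B(c)$. If $w\neq c$ and $a,b\in B(w)$, then $|z-w|<1$.
\end{lemma}

\emph{Proof:} Take $c=0$. Then $z=\lambda a+\mu b$ with $\lambda,\mu>0$, and $\lambda+\mu>1$ by the strict triangle inequality. The conditions $a,b\in B(w)$ read $2a\cdot w\geq|w|^2$ and $2b\cdot w\geq|w|^2$. Hence $2z\cdot w\geq(\lambda+\mu)|w|^2>|w|^2$, which means that $|z-w|<1$. \hfill$\square$

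\begin{lemma}\label{lem:unique}
Every point $p\in\partial M\setminus Y$ has exactly one opposite point $c(p)$, and $c(p)\in Y$.
\end{lemma}

\emph{Proof:} By (P2) and (P3), $p$ has an opposite point in $Y$. Suppose that $p$ has two opposite points, and let $z$ be the midpoint of the shortest geodesic joining them on $\partial B(p)$. Since $p\notin Y$, Lemma \ref{lem:arc} gives $|z-w|<1$ for all $w\in Y$. By (P3), $z$ is an interior point of $M$. This is impossible, because $z$ is opposite to $p$. \hfill$\square$

\begin{lemma}\label{lem:edge}
Let $c\in e_i$ and let $x',y'$ be the endpoints of $e_i'$. The points opposite to $c$ are exactly those of the shortest geodesic $\gamma_c$ from $x'$ to $y'$ on $\partial B(c)$. Moreover, $\gamma_c\cap Y=\{x',y'\}$.
\end{lemma}

\emph{Proof:} The points $x',y'$ belong to $Y\subset M$. By Lemma \ref{lem:arc}, any other point $z\in\gamma_c$ is at distance less than one from all points of $Y\setminus\{c\}$, and in particular from all points of $X$. Thus $z\in M$. Also $z\notin Y$, since each point of $Y$ is at distance one from some point of $X$.

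Conversely, let $p$ be opposite to $c$. The open arc $e_i$ is contained in $B(p)$, so the distance to $p$ along the circle carrying $e_i$ has a local maximum at $c$. The axis of this circle is the line $x'y'$. Therefore $p$ lies in the plane through $c$ and this axis, either on the axis or on the side away from $c$. This closed half-plane meets $\partial B(c)$ exactly in $\gamma_c$. \hfill$\square$

\subsection{The normal map}

Let $\Sigma=\partial M\setminus Y$, and define the normal map by
\[
n:\Sigma\to\mathbb S^2,\qquad n(p)=p-c(p).
\]

\begin{prop}\label{prop:half}
The map $n$ is injective and $|n(\Sigma)|=2\pi$.
\end{prop}

\emph{Proof:} Injectivity follows from (P1). Write a unit vector $u$ as $p-q$ with $p,q\in M$. By (P1) and Lemma \ref{lem:unique},
\[
u\in n(\Sigma)\iff p\notin Y,\qquad -u\in n(\Sigma)\iff q\notin Y.
\]
In particular $n(\Sigma)=\mathbb S^2\setminus(Y-M)$ is open in $\mathbb S^2$. By Lemma \ref{lem:unique}, at least one of $p,q$ is in $Y$, so $n(\Sigma)$ and $-n(\Sigma)$ are disjoint. If $u$ belongs to neither set, then $p,q\in Y$, and Lemma \ref{lem:edge} shows that one of $p,q$ is in $X$. Thus $u$ or $-u$ lies in $Y-X$, a finite union of points and circular arcs. Consequently, the disjoint congruent sets $n(\Sigma)$ and $-n(\Sigma)$ cover $\mathbb S^2$ up to a set of area zero. \hfill$\square$

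\medskip
The position of $c(p)$ in $Y$ partitions $\Sigma$ into \emph{spherical parts} and \emph{spindles}:
\[
F_x=\{p\in\Sigma: c(p)=x\}\quad(x\in X),\qquad S_i=\{p\in\Sigma:c(p)\in e_i\}\quad(1\leq i\leq m-1).
\]

\begin{prop}\label{prop:compare}
We have $|F_x|=|n(F_x)|$ and $|S_i|=|n(S_i)|-\ell(e_i)\,\theta(e_i')$.
\end{prop}

\emph{Proof:} On $F_x=(M\cap\partial B(x))\setminus Y$ the map $n$ is a translation, which gives the first equality.

For the second, let $\theta'=\theta(e_i')$, $r=\cos\frac{\theta'}2$, $\omega(s)=(\cos s,\sin s,0)$ and $k=(0,0,1)$. Choose coordinates in which the endpoints of $e_i'$ are $\pm\sin\frac{\theta'}2\,k$ and $e_i=\{r\omega(s):0<s<\phi\}$. Then $\ell(e_i)=r\phi$. By Lemma \ref{lem:edge}, $S_i$ is the union of the arcs $\gamma_c$, $c\in e_i$, without their endpoints. Hence $n(S_i)$ and $S_i$ are parametrized bijectively, for $0<s<\phi$ and $|t|<\theta'/2$, by
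\[
-\cos t\;\omega(s)+\sin t\;k\qquad\text{and}\qquad-(\cos t-r)\,\omega(s)+\sin t\;k.
\]
Both are surfaces of revolution whose meridians are traversed at unit speed. Their area elements are $\cos t\,ds\,dt$ and $(\cos t-r)\,ds\,dt$. The areas therefore differ by $r\phi\,\theta'=\ell(e_i)\,\theta'$. \hfill$\square$

\subsection{The area formula}

We can now prove Bogosel's theorem.

\begin{thm}\label{thm:area}
Every Meissner polyhedron $M$ given by \eqref{eq:M} satisfies
\begin{equation}\label{eq:area}
|\partial M|=2\pi-\sum_{i=1}^{m-1}\ell(e_i)\,\theta(e_i')=2\pi-\sum_{i=1}^{m-1}f(\theta(e_i),\theta(e_i')),
\end{equation}
where
\begin{equation}\label{eq:f}
f(\theta,\theta')=2\,\theta'\cos\frac{\theta'}2\,\arcsin\left(\frac{\sin\frac\theta2}{\cos\frac{\theta'}2}\right).
\end{equation}
\end{thm}

\emph{Proof:} The set $Y$ has area zero. Adding the equalities of Proposition \ref{prop:compare} and using Proposition \ref{prop:half}, we get
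\[
|\partial M|=|\Sigma|=|n(\Sigma)|-\sum_{i=1}^{m-1}\ell(e_i)\,\theta(e_i')=2\pi-\sum_{i=1}^{m-1}\ell(e_i)\,\theta(e_i').
\]
It remains to express $\ell(e_i)=r\phi$, where $r=\cos\frac{\theta(e_i')}2$, in terms of spherical lengths. The closure of $e_i$ lies in the unit balls centered at its endpoints, while $2r\geq\sqrt3>1$. Hence $\phi<\pi$. The chord of $e_i$ has length $2r\sin\frac\phi2=2\sin\frac{\theta(e_i)}2$, so $\ell(e_i)=2r\arcsin\big(\frac1r\sin\frac{\theta(e_i)}2\big)$. \hfill$\square$

\begin{rem}
In the arXiv text of \cite{Bogosel}, the displayed definition of $f$ lacks the leading factor $2$. This is a misprint. The factor is present in the computation preceding that theorem, in the value given there for the Meissner tetrahedra, and in the statement quoted in \cite{Hvol}. The interpretation $f=\ell(e)\theta(e')$ is noted in \cite[Remark 3.7]{Bogosel} as a consequence of the computation. In the proof above it is the form in which $f$ first appears.
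\end{rem}

Blaschke's relation states that a body $K\subset\mathbb R^3$ of constant width one has volume $\frac12|\partial K|-\frac\pi3$ (see \cite{MMO}). It gives the following consequence.

\begin{cor}
The volume of $M$ is
\[
\frac{2\pi}3-\frac12\sum_{i=1}^{m-1}f(\theta(e_i),\theta(e_i')).
\]
In particular, the Meissner tetrahedra have area $2\pi-\frac{\sqrt3}2\pi\arccos\frac13\approx2.9341$ and volume $\frac{2\pi}3-\frac{\sqrt3}4\pi\arccos\frac13\approx0.4199$.
\end{cor}

\emph{Proof:} Combine Blaschke's relation with \eqref{eq:area}. The Meissner tetrahedra have three dual pairs, all spherical lengths equal $\pi/3$, and $2\arcsin\frac1{\sqrt3}=\arccos\frac13$. \hfill$\square$

\section{Concluding remarks}

The proof accounts for both terms in \eqref{eq:area}. The constant $2\pi$ is the area of half of the sphere of directions. The correction $\ell(e)\theta(e')$ is an instance of the theorem of Pappus: the meridian of a spindle and the meridian of its normal image are congruent arcs of length $\theta(e')$, and the second lies farther from the axis by the radius of $e$. No spherical region has to be measured, and the cyclic order of the vertices on the faces plays no role.

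The lemmas were proved in order to keep the argument self-contained, and no novelty is claimed for their statements. Lemma \ref{lem:arc} is a basic fact about ball polyhedra \cite{BLNP,KMP}. Lemma \ref{lem:edge} is the description of the rounded edges known from \cite{MR,Hdensity}, and the area element of a spindle appears in \cite[Section 4]{Hvol}. The property in Lemma \ref{lem:unique}, that every diameter has an endpoint in the generating set, is established for other bodies in \cite{MRR,MFR} in the course of proving that they have constant width. It is also related to the study of unique completions in \cite{NV}. The contribution of this note is the derivation of \eqref{eq:area} from Propositions \ref{prop:half} and \ref{prop:compare}.

\end{document}
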